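\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}
\usepackage[margin=3cm]{geometry}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\newcommand*\sd{\succ_{sd}}
\newcommand*\bg{\succ_{bg}}
\newcommand*\R{\mathbb{R}}
\newcommand*\E{\mathbb{E}}
\newcommand*\one{\mathbf{1}}
\DeclareMathOperator{\rate}{rate}

\title{Without Expectations: Exactly When Background Uncertainty Generates Stochastic Dominance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adding an independent background payoff to two options can make one of them stochastically dominate the other. Tarsney gave a sufficient condition for this when the options have finitely many payoffs. Pomatto, Strack and Tamuz showed that, among options with finite expectations, it can happen just when the first has the greater expectation. I give a necessary and sufficient condition for arbitrary real-valued options. Let $\Delta$ be the difference between their survival functions. Some background generates dominance if and only if either the positive part of $\Delta$ has greater area than the negative part, or both areas are infinite and the negative part lies beneath a superposition of translates of the positive part with finite total weight. For monotone tails this becomes an explicit integral test. It follows that a gamble can be made to dominate a sure payoff exactly when its long-run average almost surely has a limit above that payoff, and that no background ranks the Pasadena game against any sure payoff. I also find a sharp condition for dominance under all large rescalings of one background, and the optimal worst-case bound for bounded options.
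\end{abstract}

\section{Introduction}
\label{section-intro}

An agent choosing between two gambles is usually uncertain about much else besides. If the rest of her fortune is independent of the gambles, one might think she can ignore it. But \citet{tarsney} and \citet{pst} discovered, independently, that such \textit{background uncertainty} can settle her choice. Even if neither of two payoffs $X$ and $Y$ stochastically dominates the other, $X+Z$ may dominate $Y+Z$ for an independent background payoff $Z$. For which $X$ and $Y$ can this happen?

Tarsney's Sufficiency Theorem concerns options with finitely many payoffs. It guarantees dominance when the ratio of the upside to the downside of choosing $X$ exceeds the factor by which the background density can vary across the range of those payoffs. Three other results are close to it. (i) \citet{pst} prove that, if $X$ and $Y$ have finite expectations, a suitable $Z$ exists exactly when $\E X>\E Y$. (ii) \citet{mpstA} identify a tight condition on the background for accepting bounded gambles, and show that every sufficiently heavy-tailed background ranks two bounded gambles with unequal means. (iii) \citet{fmt} show that, if $\E X>\E Y$ and both options have moment generating functions near zero, every sufficiently dispersed Laplace background will do.\footnote{For the version of the problem in which $Z$ must be bounded, see \citet{mpstB} and \citet{fritz}. For higher-order dominance under finite moment assumptions, see \citet{guan}.}

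All of these results assume finite expectations. Yet much of Tarsney's case for stochastic dominance as a theory of rational choice rests on gambles that lack them, like the St.\@ Petersburg game and the Pasadena game \citep{nover}, and he leaves the effect of background uncertainty on such gambles largely open. To my knowledge, no criterion has been given for the case in which upside and downside are both infinite.

My aim is to answer the question with no assumptions on $X$ and $Y$. I extend the Sufficiency Theorem to arbitrary options and prove that the extension is complete: whenever any background generates dominance, some background satisfies its hypotheses. This yields the main result, the Characterization Theorem.

\S\ref{section-setup} sets out notation. \S\ref{section-results} states the two theorems just mentioned, derives an integral test, shows why no such test can handle every pair of options, and applies the results to gambles with undefined expectations. \S\ref{section-howmuch} gives two sharp results on how much background uncertainty is needed. \S\ref{section-conclusion} concludes, and the appendix contains the proofs.

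\section{Formal setup}
\label{section-setup}

An \textit{option} is a real random variable. Write $X\sd Y$ if $\Pr(X\geq x)\geq\Pr(Y\geq x)$ for all $x$, with strict inequality for some $x$. A \textit{background} is a real random variable $Z$ independent of the options. Write
$$X\bg Y \quad\text{if}\quad X+Z\sd Y+Z \text{ for some background } Z.$$
Following Tarsney, put
$$\Delta(x):=\Pr(X\geq x)-\Pr(Y\geq x),\qquad \Delta^\pm:=\max(\pm\Delta,0),\qquad I^\pm:=\int\Delta^\pm(x)\,dx.$$
I call $\Delta^+$ the \textit{upside} and $\Delta^-$ the \textit{downside}. Their areas $I^\pm$ may be infinite. If both options have finite expectations, then $I^+-I^-=\E X-\E Y$. In all cases $\Delta$ is left-continuous, tends to $0$ at $\pm\infty$, and has total variation at most $2$.

Measures are nonnegative Borel measures on $\R$. I write $\|\nu\|$ for total mass and $(f*\nu)(x)=\int f(x-z)\,d\nu(z)$, identifying a density with its measure. If $Z$ has law $\mu$, then
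\begin{equation}\label{eq-conv}
\Pr(X+Z\geq v)-\Pr(Y+Z\geq v)=(\Delta*\mu)(v).
\end{equation}
For a positive density $\beta$, let $\rate(\beta,L):=\sup\{\beta(x)/\beta(y):|x-y|<L\}$. Say that $\beta$ has \textit{decay rate at most $r$} if $\beta(x)\leq e^{r|x-y|}\beta(y)$ for all $x,y$. A finite decay rate is what Tarsney calls `large tails'. The Laplace density $\lambda_r(x)=\frac r2e^{-r|x|}$ has decay rate at most $r$, as does every mixture of its translates.

Finally, for bounded Borel functions $f,g\geq0$, let
$$N(f,g):=\inf\{\|\nu\|: f\leq g*\nu\text{ everywhere}\},$$
and say that $g$ \textit{covers} $f$ if $N(f,g)<\infty$. This is the functional covering number of \citet{artstein}. It is monotone and subadditive in $f$. Covering is transitive, since covering measures can be convolved.

\section{Stochastic dominance without expectations}
\label{section-results}

\subsection{How a cover generates stochastic dominance}

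Suppose that $\Delta^-\leq\Delta^+*\nu$, and that the background density satisfies $\beta*\nu\leq\beta$. Then
$$\Delta^-*\beta\ \leq\ \Delta^+*\nu*\beta\ \leq\ \Delta^+*\beta,$$
so by \eqref{eq-conv} the gain in probability is at least the loss at every threshold. If $\|\nu\|<1$, such backgrounds exist. For any $r>0$,
\begin{equation}\label{eq-geometric}
\beta=(1-\|\nu\|)\sum_{n=0}^\infty\lambda_r*\nu^{*n}
\end{equation}
is a probability density with decay rate at most $r$, and $\beta*\nu=\beta-(1-\|\nu\|)\lambda_r\leq\beta$.\footnote{The use of a geometric series of convolutions is due to \citet{ruzsa}, and underlies the construction in \citet{pst}.}

Requiring $\|\nu\|<1$ looks restrictive. The key observation is that, far from the origin, any finite cover can be replaced by one of arbitrarily small mass. The upside vanishes wherever the downside is positive, and $\Delta$ has bounded variation. So short translations of the upside can account for only a finite area of the downside. The rest must be covered by long translations, which carry little of the mass of $\nu$. This leaves a bounded region, where Tarsney's original argument applies.

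\subsection{Extended Sufficiency Theorem}

The first result combines these two mechanisms.

\begin{thm}[Extended Sufficiency Theorem]\label{thm-suff}
Let $X,Y$ be any options, $K$ an interval of length $L\in(0,\infty)$, and $Z$ a background with positive density $\beta$ and $\rate(\beta,L)<\infty$. Let $\nu$ be a finite measure with $\beta*\nu\leq\theta\beta$, where $0\leq\theta<1$. Suppose the uncovered downside $\Gamma:=\max(\Delta^--\Delta^+*\nu,\,0)$ vanishes outside $K$. If
$$(1-\theta)\int_K\Delta^+(x)\,dx\ >\ \rate(\beta,L)\int_K\Gamma(x)\,dx,$$
then $\Delta*\beta>0$ everywhere, and so $X+Z\sd Y+Z$.
\end{thm}

Tarsney's theorem is the case in which $\nu=0$, $\theta=0$, and $K$ is the smallest interval containing the support of $\Delta$. In general, a share $\theta$ of the upside is set aside to pay for whatever $\nu$ covers, and the remainder must pass his ratio test.

\subsection{Characterization Theorem}

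The main result includes a dual condition, which needs one more definition. For a nondecreasing Lipschitz utility function $u$ and a wealth level $w$, let
$$I_u^\pm(w):=\int\Delta^\pm(x)\,u'(x+w)\,dx.$$
These are the upside and downside measured in utility. Their difference is $\E u(X+w)-\E u(Y+w)$ when these expectations are finite.

\begin{thm}[Characterization Theorem]\label{thm-char}
For any options $X,Y$, the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $X\bg Y$.
\item Either $I^-<I^+$, or else $I^-=I^+=\infty$ and $\Delta^+$ covers $\Delta^-$.
\item There are $r>0$ and a measure $\nu$ with $\|\nu\|<1$ such that $\Delta*\beta>0$ everywhere, for every probability density $\beta$ with decay rate at most $r$ and $\beta*\nu\leq\beta$.
\item For every nonconstant, nondecreasing Lipschitz $u$ with $\sup_wI_u^+(w)<\infty$, there is a $w$ with $I_u^+(w)>I_u^-(w)$.
\end{enumerate}
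\end{thm}

The first alternative in (ii) contains the criterion of \citet{pst}, and can be reached by their method. The principal novelty is the second alternative, along with the fact that there is no third. The covering condition is much simpler than the definition of $\bg$. The downside is not smoothed, and the covering measure may have any finite mass, so only orders of magnitude matter.

Condition (iii), with \eqref{eq-geometric}, shows that nothing is lost by restricting attention to large-tailed backgrounds. Condition (iv) provides a witness for every failure. If no background works, there is an agent whose utility upside is bounded over all wealth levels and never exceeds her downside.

One consequence is that, when the total area is infinite, finite inducements make no difference.

\begin{cor}\label{cor-price}
Let the pairs $(X,Y)$ and $(\tilde X,\tilde Y)$ have difference functions $\Delta$ and $\tilde\Delta$. If $\int|\Delta|=\infty$ and $\int|\Delta-\tilde\Delta|<\infty$, then $X\bg Y$ if and only if $\tilde X\bg\tilde Y$. In particular, if $\int|\Delta|=\infty$, then $X-c\bg Y$ holds for every real $c$ or for none.
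\end{cor}

If instead $\int|\Delta|<\infty$, then $X-c\bg Y$ exactly when $c<\int\Delta$. So $\bg$ determines a finite price for exchanging $Y$ for $X$ precisely when $\int\Delta$ converges absolutely. It never endorses a value for a conditionally convergent integral.

\subsection{An integral test and its limits}

When the tails of $\Delta$ are roughly monotone, the covering condition can be made explicit. Below, $\asymp$ means that each side is at most a constant multiple of the other for all large $t$.

\begin{thm}[Integral Test]\label{thm-test}
Let $g:[0,\infty)\to(0,\infty)$ be nonincreasing with $\int g=\infty$, and put $m(t)=\int_0^tg$. Let $\pi$ be a finite measure on $(0,\infty)$. If $\Delta(t)\asymp g(t)$ and $-\Delta(-t)\asymp\pi((t,\infty))$, then
$$X\bg Y\iff\int\frac{t}{m(t)}\,d\pi(t)<\infty.$$
\end{thm}

Since $X\bg Y$ is equivalent to $-Y\bg-X$, the test also applies with the tails reversed. Together with Theorem \ref{thm-char}, it therefore decides every pair for which $\Delta$ is eventually monotone in each tail.

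The integral is the one that \citet{erickson} found for a different problem. Let $S_n$ be the sum of $n$ independent copies of $X$, and let $X^\pm=\max(\pm X,0)$. Erickson proved that, if $\E X^+=\E X^-=\infty$, then $S_n/n\to+\infty$ almost surely if and only if the integral above is finite, where $g(t)=\Pr(X\geq t)$ and $\pi$ is the law of $-X$ restricted to $(0,\infty)$. This gives the following.

\begin{cor}\label{cor-longrun}
Let $X$ be any option and let $Y$ have finite expectation. Then $X\bg Y$ if and only if $S_n/n$ converges almost surely to a limit in $(\E Y,+\infty]$.
\end{cor}

Tarsney offers background uncertainty as a replacement for long-run arguments. For a gamble against a sure payoff, the verdicts that some background can deliver turn out to be exactly those of the strong law of large numbers.\footnote{When $Y=0$, one direction can also be seen from the recursion of \citet{lindley}. If $S_n\to+\infty$, take $Z$ distributed as $\inf_{n\geq0}S_n$. Then $Z$ has the same law as $\min(0,X+Z)$.}

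It is natural to hope that a similar test decides every pair with $I^+=I^-=\infty$. The next result shows that this hope is misplaced.

\begin{prop}\label{prop-notest}
For every $\varepsilon>0$ there are options $X,Y$ with $I^+=I^-=\infty$, and an increasing piecewise linear bijection $\psi:\R\to\R$, such that $X\bg Y$ but not $\psi(X)\bg\psi(Y)$. The slopes of $\psi$ lie in $[1,1+\varepsilon]$, tend to $1$ at infinity, and equal $1$ on every interval where $\Delta\neq0$.
\end{prop}

The convergence of Erickson's integral is unaffected by increasing bi-Lipschitz changes of the payoff scale. By the proposition, no criterion with that invariance can decide the case $I^+=I^-=\infty$. The answer really does depend on how translates of the upside line up with the downside.

\subsection{Illustrations}

In each case below, both $\E X^+$ and $\E X^-$ are infinite. I apply the Integral Test with $Y=0$, so that $m(t)=\E\min(X^+,t)$. By Corollary \ref{cor-price}, the verdict is the same against every $Y$ with finite expectation.

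\medskip\noindent\textbf{Case 1: Power Tails.}
Suppose $\Pr(X\geq t)\asymp t^{-a}$ and $\Pr(X<-t)\asymp t^{-b}$, with $a,b\in(0,1]$. Then $t/m(t)\asymp t^a$ if $a<1$, and $t/m(t)\asymp t/\ln t$ if $a=1$. So $X\bg Y$ exactly when $a<b$. Background uncertainty can thus make a gamble with infinite expected losses dominate any given sure payoff.

\medskip\noindent\textbf{Case 2: Pasadena.}
Here $X=(-1)^{n-1}2^n/n$ with probability $2^{-n}$, for $n\geq1$. We have $m(2^n/n)\leq\sum_{k\leq n}\frac1k+\frac1n\leq2+\ln n$, so the integral is at least
$$\sum_{n\text{ even}}\frac1{n(2+\ln n)}=\infty.$$
The same estimate, summed over odd $n$, applies to $-X$. So under no background does the Pasadena game dominate any sure payoff, and under none is it dominated by one. In particular, stochastic dominance cannot recover its weak expectation of $\ln2$ \citep{easwaran}.

\medskip\noindent\textbf{Case 3: Tainted St.\@ Petersburg.}
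Let $X$ pay $2^n$ with probability $(1-\delta)2^{-n}$ and $-2^n$ with probability $\delta2^{-n}$, for $n\geq1$, where $0<\delta<\frac12$. Its symmetrically truncated expectations tend to $+\infty$. But $m(2^n)\leq n+1$, so the integral is at least $\sum_n\delta/(n+1)=\infty$. However small $\delta$ is, no background makes this gamble dominate even an enormous sure loss.

\section{How much background uncertainty is enough?}
\label{section-howmuch}

\subsection{Rescaling Theorem}

Tarsney increases background uncertainty by rescaling it, replacing $Z$ with $sZ$. He obtains dominance for all large $s$ when the options have finitely many payoffs, and \citet{fmt} do so under exponential moments. Much less is needed. Let
$$H(x):=\sup_{|t|\geq x}|t|\,\Delta^-(t).$$

\begin{thm}[Rescaling Theorem]\label{thm-rescale}
Suppose that
\begin{equation}\label{eq-H}
I^-<I^+\qquad\text{and}\qquad\int_1^\infty\frac{H(x)}x\,dx<\infty.
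\end{equation}
Then there is a background $Z$, with a symmetric unimodal density of finite decay rate, such that $X+sZ\sd Y+sZ$ for all sufficiently large $s$. Conversely, if $Y=0$, $X$ has finite expectation, and some background of any kind generates dominance for all sufficiently large $s$, then \eqref{eq-H} holds.
\end{thm}

Since $H(x)\leq\E[X^-;X^-\geq x]+\E[Y^+;Y^+\geq x]$, the integral converges whenever $X^-\ln(1+X^-)$ and $Y^+\ln(1+Y^+)$ have finite expectations.

Finite expectations alone do not suffice. Put $t_n=2^{2^n}$, and let $X$ pay $-t_n$ with probability $1/(n^2t_n)$, for $n\geq1$, and $3$ otherwise. Then $\E X>0$, so $X\bg0$. But $H\geq n^{-2}$ on $[1,t_n)$, so the integral is at least $n^{-2}2^n\ln2$ for every $n$, and diverges. For this favorable gamble, every background fails at arbitrarily large scales. Condition (iii) of the Characterization Theorem therefore cannot be replaced by a demand for sufficient rescaling.

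\subsection{Threshold Theorem}

For bounded options, we can determine exactly how large an advantage in expectation guarantees dominance. For $a>0$, let
$$\kappa(a):=q-1-\ln q,\qquad\text{where } q=\frac a{1-e^{-a}}.$$

\begin{thm}[Threshold Theorem]\label{thm-threshold}
Let $X,Y$ take values in an interval of length $L>0$, and let the density of $Z$ have decay rate at most $r$. Then
$$\E X-\E Y>\frac{\kappa(rL)}r\ \Rightarrow\ X+Z\sd Y+Z.$$
For every $r$ and $L$, the implication becomes false if $\kappa(rL)/r$ is replaced by any smaller number. Moreover, $\kappa(rL)/r\leq rL^2/8$.
\end{thm}

This is the best condition that uses only the difference in expectations, the range, and the decay rate. For a particular pair, the ratio test may still be the more informative one.\footnote{Quantitative results for two bounded options appear in the appendices of \citet{pst} and \citet{mpstA}. The contribution here is the exact constant. For one fixed pair, dominance under all backgrounds with decay rate at most $r$ is a question of unanimity among utility functions with $|u''/u'|\leq r$, which can be decided by the method of \citet{meyer}.}

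\section{Conclusion}
\label{section-conclusion}

Background uncertainty can make one option stochastically dominate another in just two circumstances: when the upside has greater area than the downside, and when both areas are infinite and the upside covers the downside. This fixes the outer limit of what a theory based on stochastic dominance can require by appeal to independent, additive background uncertainty. It can reach some gambles with undefined expectations, but it cannot price the Pasadena game. A narrower question remains open. I have shown condition \eqref{eq-H} to be necessary for dominance at all large scales only when a gamble with finite expectation is compared with a sure payoff of zero, and I do not have a criterion of that kind for arbitrary pairs.

\appendix

\section{Proofs of theorems}

\begin{proof}[Proof of the Extended Sufficiency Theorem]
Since $\Delta^-\leq\Gamma+\Delta^+*\nu$ and $\beta*\nu\leq\theta\beta$, we have $\Delta^-*\beta\leq\Gamma*\beta+\theta\,\Delta^+*\beta$. Fix $v$, and let $c$ be the infimum of $\beta(v-x)$ over $x$ in the interior of $K$. Since the rate is finite, $c>0$ and $\beta(v-x)\leq c\,\rate(\beta,L)$ for those $x$. Therefore
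\begin{align*}
(\Delta*\beta)(v)&\geq(1-\theta)(\Delta^+*\beta)(v)-(\Gamma*\beta)(v)\\
&\geq c\left((1-\theta)\int_K\Delta^+-\rate(\beta,L)\int_K\Gamma\right)>0.\qedhere
\end{align*}
\end{proof}

The Characterization Theorem needs two lemmas. Write
$$\|f\|_*:=\sum_{n\in\mathbb Z}\ \sup_{[n,n+1)}|f|,\qquad\omega_T(x):=\Pr(|X-x|\leq T)+\Pr(|Y-x|\leq T).$$
From the definition of $\Delta$,
\begin{equation}\label{eq-osc}
|\Delta(x')-\Delta(x'')|\leq\omega_T(x)\qquad\text{for all }x',x''\in[x-T,x+T].
\end{equation}

\begin{lem}\label{lem-basic}
\begin{enumerate}[label=(\alph*)]
\item If $g\geq0$ is bounded below by a positive constant on an interval of positive length, there is a constant $C_g$ such that $N(f,g)\leq C_g\|f\|_*$ for all $f\geq0$. This applies to $g=\Delta^+$ whenever $I^+>0$.
\item $\|\omega_T\|_*<\infty$ for every $T>0$.
\item If $f$ is integrable and has bounded variation, then $\|f\|_*<\infty$. In particular, if $I^+>0$ and $I^-<\infty$, then $\Delta^+$ covers $\Delta^-$.
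\end{enumerate}
\end{lem}

\begin{proof}
(a) Suppose $g\geq c>0$ on a closed interval of length $1/k$, with $k$ an integer. Then $k$ translates of $g$, each with weight $1/c$, sum to at least $1$ on $[n,n+1)$. Multiply by $\sup_{[n,n+1)}f$ and sum over $n$ to get $C_g=k/c$. The last sentence follows from left-continuity.

(b) On $[n,n+1)$, the function $\omega_T$ is at most the sum of the probabilities that $X$ and $Y$ lie in $[n-T,n+1+T]$. Each point belongs to at most $2T+2$ of these intervals.

(c) The supremum of $|f|$ on $[n,n+1)$ is at most its integral there plus the variation of $f$ there. Sum over $n$, and apply (a) to $f=\Delta^-$.
\end{proof}

\begin{lem}\label{lem-tail}
If $I^+>0$ and $\Delta^+$ covers $\Delta^-$, then $N(\Delta^-\one_{\{|x|>R\}},\Delta^+)\to0$ as $R\to\infty$.
\end{lem}

\begin{proof}
Let $\Delta^-\leq\Delta^+*\nu$ with $\|\nu\|<\infty$, and let $\nu_T$ be the restriction of $\nu$ to $\{|z|>T\}$. If $\Delta(x)<0$, then \eqref{eq-osc} gives $\Delta^+(x-z)\leq\omega_T(x)$ for $|z|\leq T$. Hence, everywhere,
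$$\Delta^-\leq\|\nu\|\,\omega_T+\Delta^+*\nu_T.$$
By Lemma \ref{lem-basic}(a),
$$N(\Delta^-\one_{\{|x|>R\}},\Delta^+)\leq C_{\Delta^+}\|\nu\|\,\|\omega_T\one_{\{|x|>R\}}\|_*+\|\nu_T\|.$$
For fixed $T$, the first term tends to $0$ as $R\to\infty$, by Lemma \ref{lem-basic}(b). The second tends to $0$ as $T\to\infty$.
\end{proof}

\begin{proof}[Proof of the Characterization Theorem]
\textit{(i) implies (ii).} Let $\mu$ be the law of a background that generates dominance. By \eqref{eq-conv}, $\Delta*\mu$ is nonnegative, left-continuous and somewhere positive, so it has positive integral. Tonelli's theorem gives $\int\Delta^\pm*\mu=I^\pm$. Thus $I^+<\infty$ implies $I^-<I^+$, and only the case $I^+=I^-=\infty$ remains. Choose $T>0$ with $p:=\mu([-T,T])>0$. By \eqref{eq-osc}, for every $x$,
$$0\leq(\Delta*\mu)(x)\leq p\,\bigl(\Delta(x)+\omega_T(x)\bigr)+(\Delta^+*\mu)(x).$$
So $\Delta^-\leq\omega_T+p^{-1}\Delta^+*\mu$. Since $\Delta^+$ covers $\omega_T$ by Lemma \ref{lem-basic}, it covers $\Delta^-$.

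\smallskip
\textit{(ii) implies (iii).} Under either alternative, $I^+>0$ and $\Delta^+$ covers $\Delta^-$ (use Lemma \ref{lem-basic}(c) for the first). If $I^+<\infty$, choose $\theta\in(0,1)$ with $(1-\theta)I^+>I^-$. Otherwise take $\theta=\frac12$. By Lemma \ref{lem-tail}, there are $R>0$ and a measure $\nu_1$ with $\|\nu_1\|<\theta$ such that $\Delta^-\leq\Delta^+*\nu_1$ outside $[-R,R]$. The downside $\Gamma$ left uncovered by $\nu_1$ is at most $\Delta^-\one_{[-R,R]}$, so $\int\Gamma<(1-\theta)I^+$ in both cases. We can therefore choose a bounded interval $K\supseteq[-R,R]$, of length $L$, and then $r>0$, such that
$$e^{rL}\int_K\Gamma<(1-\theta)\int_K\Delta^+.$$
Put $\nu=\nu_1/\theta$, so that $\|\nu\|<1$. If $\beta$ has decay rate at most $r$ and $\beta*\nu\leq\beta$, then $\rate(\beta,L)\leq e^{rL}$ and $\beta*\nu_1\leq\theta\beta$. Theorem \ref{thm-suff}, applied with $\nu_1$, gives $\Delta*\beta>0$.

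\smallskip
\textit{(iii) implies (i) and (iv).} Take $\beta$ from \eqref{eq-geometric}. Then $\Delta*\beta>0$ everywhere, which gives (i). For $u$ as in (iv), Tonelli's theorem gives
$$\int I_u^\pm(w)\,\beta(w)\,dw=\int u'(v)\,(\Delta^\pm*\beta)(v)\,dv.$$
With the plus sign this is finite. With the minus sign it is strictly smaller, because $u'>0$ on a set of positive measure. So $I_u^+(w)>I_u^-(w)$ for some $w$.

\smallskip
\textit{(iv) implies (ii).} Suppose (ii) fails. If $I^+<\infty$, then $I^-\geq I^+$ and $u(x)=x$ violates (iv). Otherwise $I^+=I^-=\infty$ and $\Delta^+$ does not cover $\Delta^-$. We construct $u$ by linear programming duality, in the spirit of \citet{artstein}.

Let $a_n$ and $b_n$ be the suprema of $\Delta^+$ and $\Delta^-$ on $[n,n+1)$. By \eqref{eq-osc}, $a_{\lfloor x\rfloor}\leq\Delta^+(x)+\omega_1(x)$, so $\Delta^+$ covers the step function $x\mapsto a_{\lfloor x\rfloor}$. Consequently there is no summable sequence $y\geq0$ with $b_n\leq(a*y)_n:=\sum_ka_{n-k}y_k$ for all $n$. For if there were, that step function would cover $\Delta^-$, and hence so would $\Delta^+$. Thus, for each $j\geq1$, the sequence $b$ lies outside the convex set
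$$C_j:=\Bigl\{z\in\R^{\mathbb Z}: z\leq a*y\text{ for some }y\geq0\text{ with }\textstyle\sum_ky_k\leq2^j\Bigr\}.$$
This set is closed in the product topology. Indeed, the admissible $y$ form a weak-$*$ compact subset of $\ell^1=c_0^*$, and each coordinate of $a*y$ is weak-$*$ continuous because $a_n\to0$ as $|n|\to\infty$. So $C_j$ is the sum of a compact set and a closed cone.

By the Hahn--Banach theorem, there is a nonzero, finitely supported sequence $\rho^j$ with $\sum_n\rho^j_nb_n>\sup_{z\in C_j}\sum_n\rho^j_nz_n$. Finiteness of the supremum forces $\rho^j\geq0$. The supremum then equals $2^j\sup_k\sum_n\rho^j_na_{n-k}$, which is positive since $a\neq0$. Scale $\rho^j$ so that $\sup_k\sum_n\rho^j_na_{n-k}=1$, and put $\rho=\sum_{j\geq1}2^{-j}\rho^j$. Then
$$\sup_k\sum_n\rho_na_{n-k}\leq1,\qquad\sum_n\rho_nb_n=\infty.$$
The first inequality gives $\rho_n\leq1/\max_ka_k$ for all $n$. So $u(x):=\int_0^x\rho_{\lfloor t\rfloor}\,dt$ is nonconstant, nondecreasing and Lipschitz. For any $w$, with $k=\lfloor w\rfloor$,
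$$I_u^+(w)\leq\sum_na_n(\rho_{n+k}+\rho_{n+k+1})\leq2.$$
On the other hand, \eqref{eq-osc} gives $\Delta^-(x-w)\geq b_{\lfloor x\rfloor}-\omega_{1+|w|}(x)$. Since $\omega_{1+|w|}$ is integrable and $\rho$ is bounded, $I_u^-(w)=\int\Delta^-(x-w)\rho_{\lfloor x\rfloor}\,dx=\infty$ for every $w$. So $u$ violates (iv).
\end{proof}

Combining the theorem with Lemma \ref{lem-basic}(c), we record that
\begin{equation}\label{eq-infinite}
\text{if }I^+=\infty,\text{ then }X\bg Y\iff\Delta^+\text{ covers }\Delta^-.
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor-price}]
The hypotheses are symmetric in the two pairs, so it is enough to prove one direction. Suppose $X\bg Y$. Since $\int|\Delta|=\infty$, condition (ii) forces $I^+=\infty$, and hence $\int\tilde\Delta^+=\infty$. Let $e=|\Delta-\tilde\Delta|$. By Lemma \ref{lem-basic}, both $\Delta^+$ and $\tilde\Delta^+$ cover $e$. Since $\Delta^+\leq\tilde\Delta^++e$, the function $\tilde\Delta^+$ covers $\Delta^+$. Since $\tilde\Delta^-\leq\Delta^-+e$, the function $\Delta^+$ covers $\tilde\Delta^-$. Transitivity and \eqref{eq-infinite} give $\tilde X\bg\tilde Y$. The last claim follows from $\int|\Pr(X\geq x)-\Pr(X-c\geq x)|\,dx=|c|$.
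\end{proof}

\begin{proof}[Proof of the Integral Test]
Let $G(x)=g(x)$ for $x>0$ and $F(x)=\pi((-x,\infty))$ for $x\leq0$, with both functions zero elsewhere. Outside a bounded interval, $G$ agrees with $\Delta^+$ and $F$ agrees with $\Delta^-$ up to constant factors. By Lemma \ref{lem-basic}(a), both $G$ and $\Delta^+$ cover every bounded nonnegative function with bounded support. So they cover each other, and $\Delta^+$ covers $\Delta^-$ if and only if $G$ covers $F$. By \eqref{eq-infinite}, it remains to show that $G$ covers $F$ exactly when $\int V\,d\pi<\infty$, where $V(t)=t/m(t)$.

Let $\nu_t$ be Lebesgue measure on $[-2t,0]$ divided by $m(t)$. For $-t<x\leq0$,
$$(G*\nu_t)(x)=\frac{m(x+2t)}{m(t)}\geq1.$$
Since $F=\int\one_{(-t,0]}\,d\pi(t)$, the measure $\nu=\int\nu_t\,d\pi(t)$ satisfies $F\leq G*\nu$. Its mass is $2\int V\,d\pi$. This proves sufficiency.

For necessity, note that $V$ is locally absolutely continuous on $(0,\infty)$, with $V(0+)=1/g(0+)<\infty$. Since $tg(t)\leq m(t)$, we have $0\leq V'\leq1/m$ almost everywhere. Splitting the integral at $s/2$ gives, for every $s>0$,
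$$\int_0^sg(s-t)V'(t)\,dt\leq g(s/2)\,V(s/2)+\frac1{m(s/2)}\int_{s/2}^sg(s-t)\,dt\leq2.$$
Thus $\int_0^\infty G(-t-z)V'(t)\,dt\leq2$ for every real $z$. If $F\leq G*\nu$, it follows that
$$\int\bigl(V(t)-V(0+)\bigr)\,d\pi(t)=\int_0^\infty F(-t)V'(t)\,dt\leq2\|\nu\|.$$
So a finite cover forces $\int V\,d\pi<\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-longrun}]
If $\E|X|<\infty$, both conditions say that $\E X>\E Y$, by Theorem \ref{thm-char} and the strong law. If $\E|X|=\infty$, then $S_n/n$ almost surely has no finite limit, and by Corollary \ref{cor-price} we may take $Y=0$, so that $I^\pm=\E X^\pm$. If only $\E X^+$ is infinite, both conditions hold. If only $\E X^-$ is infinite, both fail. If both are infinite, the Integral Test and Erickson's theorem give the same criterion.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-notest}]
For $n\geq1$, let $k_n=4^n$, $h_n=4^{-(n+1)^2}$ and $p_n=Pk_n$, where $P\geq2$ is a large constant. Then $h_{n+1}\leq h_n/k_n$ and $2\sum_nk_nh_n<1$. Choose lengths $\ell_n$ recursively so that
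$$h_n\ell_n\geq1+\sum_{j<n}k_jh_j\ell_j.$$
Stage $n$ consists of two groups of $k_n$ blocks. Each block is an interval $(x,x+\ell_n]$, and within a group the left endpoints are spaced $p_n\ell_n$ apart. Set $\Delta=h_n$ on the first group and $\Delta=-2^{-n}h_n$ on the second. Place the groups one after another along the positive half-line, with $\Delta=0$ elsewhere.

This $\Delta$ comes from a pair of options. For each positive block of height $h$, give $X$ mass $h$ at the right endpoint and $Y$ mass $h$ at the left endpoint. Do the reverse for negative blocks, and put the remaining mass of both options at $0$. We have $I^+=I^-=\infty$. The downside at stage $n$ is $2^{-n}$ times a translate of the upside at stage $n$. So $N(\Delta^-,\Delta^+)\leq1$, and $X\bg Y$.

Let $\psi$ have slope $(p_n+1)/(p_n-1)$ on the gaps between consecutive negative blocks of stage $n$, and slope $1$ elsewhere. For large $P$, the slopes are as required. The difference function of $\psi(X)$ and $\psi(Y)$ is $\tilde\Delta=\Delta\circ\psi^{-1}$. Its blocks have the same sizes as before, but the negative blocks of stage $n$ now have spacing $(p_n+2)\ell_n$. Let $Q_n$ be their union. I claim that
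\begin{equation}\label{eq-blocks}
\int_{Q_n}\tilde\Delta^+(x-z)\,dx\leq3h_n\ell_n\qquad\text{for every }z.
\end{equation}
The earlier stages contribute at most their total positive area, which is below $h_n\ell_n$. The later stages contribute at most $h_{n+1}k_n\ell_n\leq h_n\ell_n$. For stage $n$ itself, the offset between positive block $i$ and negative block $j$ is a constant plus $((j-i)p_n+2j)\ell_n$, where $0\leq i,j<k_n$. Since $p_n\geq2k_n$, the offsets of distinct pairs differ by at least $2\ell_n$. So any translation makes at most one pair overlap, contributing at most $h_n\ell_n$. This proves \eqref{eq-blocks}.

Now $\int_{Q_n}\tilde\Delta^-=2^nh_n\ell_n$. If $\tilde\Delta^-\leq\tilde\Delta^+*\nu$, integrating over $Q_n$ gives $2^n\leq3\|\nu\|$ for every $n$. So there is no finite cover, and by \eqref{eq-infinite} no background makes $\psi(X)$ dominate $\psi(Y)$.
\end{proof}

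\begin{proof}[Proof of the Rescaling Theorem]
Assume \eqref{eq-H}. Then $H$ is finite and decreases to $0$. Choose $s_k\geq1$ so that $H(s_k)\leq2^{-k}$ and $\int_{s_k}^\infty H(x)\,dx/x\leq2^{-k}$. For $y\geq1$, put
$$J(y):=\frac1y+\sum_{k\geq1}H(s_ky).$$
This function is positive, finite and nonincreasing, with $\int_1^\infty J(y)\,dy/y<\infty$. If $s\geq2\max(s_1,\dots,s_k)$, then $H(sy/2)\leq J(y)/k$. Hence $\eta_s:=\sup_{y\geq1}H(sy/2)/J(y)$ tends to $0$ as $s\to\infty$.

Let $Z$ have the density
$$\beta(y)=c\int_1^\infty\frac{J(t)}{t^2+y^2}\,dt,$$
where $c$ is the normalizing constant. This is a mixture of centered Cauchy densities with scales at least $1$. So it is symmetric and unimodal, and has decay rate at most $1$. Comparing integrands shows that $\beta(y')\leq5\beta(y)$ whenever $|y|\leq2$ or $|y'|\geq|y|/2$. Restricting the integral to $|y|/2\leq t\leq|y|$ shows that $\beta(y)\geq cJ(|y|)/(4|y|)$ for $|y|\geq2$.

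Let $\beta_s(x)=\beta(x/s)/s$ be the density of $sZ$, and fix $v$. We have $\beta_s(v-x)\leq5\beta_s(v)$ unless both $|v|>2s$ and $|v-x|<|v|/2$. In that exceptional region $|x|>|v|/2$, so its contribution to $\int\Delta^-(x)\beta_s(v-x)\,dx$ is at most
$$\frac{2H(|v|/2)}{|v|}\leq\frac{2\eta_sJ(|v|/s)}{|v|}\leq\frac{8\eta_s}c\,\beta_s(v).$$
Using the decay rate on $[-R,R]$, we obtain for every $R>0$
$$\frac{(\Delta*\beta_s)(v)}{\beta_s(v)}\geq e^{-R/s}\int_{-R}^R\Delta^+-e^{R/s}I^--5\int_{|x|>R}\Delta^--\frac{8\eta_s}c.$$
The right side does not depend on $v$. Since $I^-<I^+$, we can fix $R$ so that its limit as $s\to\infty$ is positive. This proves the first part.

For the converse, let $Y=0$ and $\E|X|<\infty$, and suppose that $X+sZ\sd sZ$ for all $s\geq s_0>0$. Theorem \ref{thm-char} gives $I^-<I^+<\infty$. Here $\Delta^-$ vanishes on $(0,\infty)$, and $f(t):=\Delta^-(-t)=\Pr(X<-t)$ is nonincreasing for $t\geq0$. Likewise $\Delta^+$ vanishes on $(-\infty,0]$ and is nonincreasing on $(0,\infty)$.

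Put $W=-Z$, and choose $T\geq1$ with $p:=\Pr(|W|\leq T)>0$. For $s\geq s_0$, $x\geq T$ and $y\in[x,2x]$, dominance at the threshold $-sy$ gives
$$p\,f(3sx)\leq\E\,\Delta^-(s(W-y))\leq\E\,\Delta^+(s(W-y)).$$
Integrating over $y$ and multiplying by $s$,
$$p\,sx\,f(3sx)\leq\E\int_{s(W-2x)}^{s(W-x)}\Delta^+(t)\,dt.$$
The inner integral is zero if $W\leq x$, and at most $I^+$ if $x<W\leq2x$. If $W>2x$, monotonicity of $\Delta^+$ bounds it by $I^+x/(W-x)$. So it is at most $2I^+x/W$ whenever $W>x$. Taking the supremum over $s\geq s_0$,
$$\frac p3\,\frac{H(3s_0x)}x\leq2I^+\,\E[W^{-1};W>x].$$
The integral of the right side over $x\in(T,\infty)$ is at most $2I^+$. So $\int_{3s_0T}^\infty H(x)\,dx/x<\infty$. As $H\leq\E X^-$ everywhere, \eqref{eq-H} follows.
\end{proof}

\begin{proof}[Proof of the Threshold Theorem]
We may take the interval to be $[0,L]$. Let $a=rL$, let $\beta$ be the density of $Z$, and fix $v$. For $\tau>0$, put $w(x)=\tau\beta(v-x)$ and $\phi(x)=\int_0^x(w-1)$. Then
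$$\tau\,(\Delta*\beta)(v)=\E X-\E Y+\E\phi(X)-\E\phi(Y)\geq\E X-\E Y-d,$$
where $d=\max_{[0,L]}\phi-\min_{[0,L]}\phi$. It is enough to find $\tau$ for which $rd\leq\kappa(a)$.

The largest rise of $\phi$ on $[0,L]$, namely $\max_{x\leq y}(\phi(y)-\phi(x))$, is continuous in $\tau$ and is zero for small $\tau$. The largest fall is continuous in $\tau$ and is zero for large $\tau$. Choose $\tau$ so that they are equal. Both then equal $d$, and we may assume $d>0$. So some minimum point of $\phi$ precedes a maximum point, and some maximum point precedes a minimum point. Hence there are $x_1<x_2<x_3$ at which $\phi$ alternates between its two extreme values.

Since $x_2$ is an interior extremum, $w(x_2)=1$, and so $e^{-r|x-x_2|}\leq w(x)\leq e^{r|x-x_2|}$. On one of $[x_1,x_2]$ and $[x_2,x_3]$ the function $\phi$ falls by $d$, and on the other it rises by $d$. Call their lengths $b/r$ and $c/r$ respectively. Then $b+c\leq a$, and integrating the bounds on $w$ gives
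$$rd\leq b-1+e^{-b},\qquad rd\leq e^c-1-c.$$
Both right sides are increasing on $[0,\infty)$. Note that $1<q<1+a$, so $c_0:=\ln q$ and $b_0:=a-c_0$ are positive. Using $q(1-e^{-a})=a$, we find that the first bound equals $\kappa(a)$ at $b_0$, and the second equals $\kappa(a)$ at $c_0$. Either $b\leq b_0$ or $c\leq c_0$, so $rd\leq\kappa(a)$.

For sharpness, let $0<\varepsilon<\kappa(a)/r$. Let $X$ pay $L$ with probability $(q-1)/a$ and $0$ otherwise, so that $r\,\E X=q-1$ and $\E e^{-rX}=1/q$. Let $Y$ be the constant $\E X-\varepsilon$, which lies in $(0,L)$. For $v\leq0$,
$$(\Delta*\lambda_r)(v)=\frac{e^{rv}}2\left(\E e^{-rY}-\E e^{-rX}\right)=\frac{e^{rv}}{2q}\left(e^{r\varepsilon-\kappa(a)}-1\right)<0.$$
So dominance fails under the Laplace background, although $\E X-\E Y=\varepsilon$.

Finally, for this $X$ we have $\kappa(a)=\ln\E e^{-r(X-\E X)}$. The lemma of \citet{hoeffding} bounds this quantity by $r^2L^2/8$ for any random variable confined to an interval of length $L$.
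\end{proof}

\end{document}
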